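\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$\medskip}

\title{Constant Groups and the Darboux Theorem\\ for Scalar Hamiltonian Operators}
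\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} To a scalar Hamiltonian operator of order $N$ we attach an extension of differential rings on which a constant Lie group of dimension $N$ acts. By descent along this extension we prove that, near a generic point, every such operator comes from $d/dx$ by a differential substitution. This Darboux theorem was known for $N\le5$. As an application, the operator is contact equivalent to one with field-independent coefficients if and only if the group is abelian.
\end{small}

{\small \tableofcontents}

\setcounter{section}{-1}

\section{Introduction}

The Miura substitution turns the simplest Poisson bracket of field theory, given by the Gardner operator $d/dx$, into the second bracket of the Korteweg--de Vries equation. The Darboux problem for scalar Hamiltonian operators asks whether every local Poisson bracket in one field arises in this way.

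To state it, write $u_j$ for the $j$th derivative of $u(x)$, and let $D=\p_x+\sum_j u_{j+1}\p_{u_j}$. A skew-adjoint operator
$$H=\sum_{j=0}^N f_j(x,u,u_1,\dots)\,D^j,\qquad f_N\neq0,$$
is {\em Hamiltonian} if $\{F,G\}=\int\frac{\delta F}{\delta u}\,H\frac{\delta G}{\delta u}\,dx$ satisfies the Jacobi identity \cite{GD}. Its order is odd, and we write $N=2n+1$. A {\em differential substitution} of order $k$ is a change of variables
\begin{equation}\label{subst}
x=\varphi(y,v,v_1,\dots,v_k),\qquad u=\psi(y,v,v_1,\dots,v_k),
\end{equation}
which is not required to be invertible. Its effect on operators is recalled in \S\ref{basechange}.

Operators of orders $1$ and $3$ were brought to normal form by Astashov and Vinogradov \cite{AV}, Mokhov \cite{Mo} and Olver \cite{O1}. Their work shows that invertible changes of variables suffice for a Darboux theorem in order $1$, but not in order $3$. Following \cite{O1}, Cooke \cite{Co} classified the operators of order at most $5$ and showed that each comes from the Gardner operator by a differential substitution. De Sole, Kac and Wakimoto \cite{DKW} carried the classification several orders further and conjectured its shape in general. Getzler's Darboux theorem \cite{Ge} is of a different kind: it concerns formal deformations of a constant operator, and formal changes of variables of unbounded order. As far as we know, the problem for arbitrary $N$ has remained open. We solve it without classifying the operators.

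\begin{theorem}\label{A}
Let $H$ be a scalar Hamiltonian operator of order $2n+1$ with holomorphic coefficients. Near every point of a dense open subset of its domain, $H$ is the image of the Gardner operator $D_y$ under a differential substitution of order at most $n+1$.
\end{theorem}

Our approach shares a point of view with the work of Kac, Lau and Pianzola \cite{KLP}. They study a conformal algebra by base change to a larger {\em differential} ring followed by descent, and they trace the unexpected forms of the $N=4$ superalgebra to a group of {\em constant} automorphisms. Base change and a constant group appear here too, and what we extend is the ring of differential functions of $u$ itself.

The KdV operator $H=D^3+2uD+u_1$ shows what to expect. Adjoin a function $f$ whose Schwarzian derivative is $u$. The constant group ${\rm PGL}_2(\C)$ acts on the resulting differential ring, and its invariants are the differential functions of $u$. The invariants of a Borel subgroup are generated by $f''/f'$, which is Miura's variable. This picture is due to Wilson \cite{W1}, who also studied other pairs made of a $2$-form on a differential Galois extension and a Poisson structure on its base \cite{W2}. Borel subgroups play the same role in the Miura maps of Drinfeld and Sokolov \cite{DS}.

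In those examples the group is given in advance. We show that every $H$ produces its own. Its Lie algebra $\fg(H)$ has dimension $N$ and carries a nondegenerate invariant form (\S\ref{splitting}). Descending along an $n$-dimensional isotropic subalgebra leaves a structure of order one (\S\ref{descent}). The difficulty is that the descended ring is only known to be the ring of an underdetermined system of ODEs, and such a ring need not be freely generated by one function: Hilbert's equation $z'=(w'')^2$ is the classical example. In \S\ref{recognition} we prove that the Jacobi identity excludes this. The Lie algebra also decides when an invertible change of variables is enough.

\begin{theorem}\label{B}
For $H$ as above, with connected domain, the following are equivalent.
\begin{description}
\item{\rm (a)} The Lie algebra $\fg(H)$ is abelian.
\item{\rm (b)} On some nonempty open set, the equation $H\xi=0$ has $N$ linearly independent solutions which are differential functions of $u$.
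\item{\rm (c)} Near every point of a dense open set, $H$ is the image, under a contact transformation, of an operator whose coefficients depend only on the independent variable.
\end{description}
\end{theorem}

We do not treat matrix operators or the classification conjecture of \cite{DKW}.

\bigskip

\noindent{\bf Notation:} Everything is complex and holomorphic. We use open subsets of $\C^\infty$ that are preimages of open subsets of some $\C^k$. Functions and forms involve finitely many coordinates, while vector fields may have infinitely many components. A change of coordinates must induce a biholomorphism on the first $k$ coordinates for all large $k$. {\em Shrinking} means passing to a nonempty connected open subset. We do this finitely many times, often to make a nonzero function invertible. Contraction and Lie derivative are written $\iota_X$ and $L_X$, and $A^*$ is the formal adjoint of an operator $A$ in $D$.

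\section{Differential rings and Hamiltonian operators}

This section fixes the class of differential rings that we use, and rewrites the Jacobi identity in a form suited to base change.

\subsection{Differential rings of rank one}

\begin{definition}{\rm
Let $S$ be the ring of functions on a connected open subset of $\C^\infty$, and let $D$ be a vector field. We say that $\cS=(S,D)$ has {\em rank one} if there are coordinates $t,z_1,\dots,z_m,w=w_0,w_1,w_2,\dots$ in which $D$ is an invertible multiple of
\begin{equation}\label{chart}
\p_t+\sum_{i=1}^m g_i(t,z,w)\,\p_{z_i}+\sum_{j\ge0}w_{j+1}\p_{w_j}.
\end{equation}
Such coordinates form a {\em chart of index} $m$.}
\end{definition}

For example, the ring $\R=(R,D)$ of differential functions of $u$ has the chart $x,u,u_1,\dots$ of index $0$.

Let $\cC^k$ be the module of $k$-forms killed by $\iota_D$. It is the $k$th exterior power of $\cC^1$. It is stable under $L_D$, which we abbreviate to $D$. On $\cC^k$ we have $L_{eD}=eL_D$ for $e\in S$. If $Dt=1$, then
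$$\delta=d-dt\wedge D$$
maps $\cC^k$ to $\cC^{k+1}$, commutes with $D$, and has square zero. In $\R$ and its extensions we take $t=x$ unless stated otherwise, so that $\delta u_j=du_j-u_{j+1}dx$.

A form $\alpha\in\cC^1$ is a {\em generator} if the forms $\alpha_j=D^j\alpha$, $j\ge0$, are an $S$-basis of $\cC^1$. This property survives shrinking and rescaling of $D$. Given a generator and $k\geq1$, identify $\cC^k$ with the alternating polynomials in $\lambda_1,\dots,\lambda_k$ over $S$ by
$$\alpha_{i_1}\wedge\dots\wedge\alpha_{i_k}\mapsto\det\big(\lambda_a^{\,i_b}\big).$$
The {\em symbol} of a nonzero form is the homogeneous part of highest degree of its polynomial.

\begin{lemma}\label{symbol}
Suppose that $\cS$ has a generator. If $0\ne\Phi\in\cC^k$ and $k\ge1$, then the symbol of $D\Phi$ is $\lambda_1+\dots+\lambda_k$ times that of $\Phi$. In particular $D$ is injective on $\cC^k$. The constants of the fraction field of $S$ are $\C$.
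\end{lemma}

\proof Applying $D$ to the $\alpha_i$ multiplies the polynomial by $\sum\lambda_a$, and applying it to the coefficients does not raise the degree. If $Df=0$, then, on an open set where $f$ is holomorphic, $df\in\cC^1$ and $D(df)=0$. Hence $df=0$.\qed

Consequently, in such a ring, functions that are linearly independent over $\C$ have nonzero Wronskian.

\subsection{Hamiltonian operators}

From now on $H$ is a Hamiltonian operator of order $N=2n+1$ over $\R$. Let $\A$ be the exterior algebra over $R$ on $\theta=\theta_0,\theta_1,\dots$, with $D\theta_j=\theta_{j+1}$. Put
$$h=\tfrac12\,\theta\cdot H\theta,\qquad s=\sum_j(-D)^j\frac{\p h}{\p u_j}.$$
We write $\equiv$ for equality modulo the image of $D$. If $X$ is a derivation of either parity which kills $x$ and commutes with $D$, integration by parts gives
\begin{equation}\label{variation}
X(h)\equiv X(u)\,s+X(\theta)\,H\theta .
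\end{equation}
By Olver's criterion \cite[Theorem 7.8]{O2}, a skew-adjoint $H$ is Hamiltonian if and only if the derivation $u\mapsto H\theta$, $\theta\mapsto0$ sends $h$ into the image of $D$. By (\ref{variation}), this means
\begin{equation}\label{jacobi}
s\cdot H\theta\equiv0 .
\end{equation}
Let $Q$ be the odd derivation of $\A$ commuting with $D$ such that
$$Qx=0,\qquad Qu=H\theta,\qquad Q\theta=s.$$
The next fact is standard (see \cite{Ge,KKV}).

\begin{lemma}\label{Q}
$Q^2=0$.
\end{lemma}

\proof Adjoin differential indeterminates $a$ (even) and $b$ (odd), both killed by $Q$. Let $X$ be the even derivation with $Xu=a$, $X\theta=b$ and $Xa=Xb=0$. By (\ref{variation}) and (\ref{jacobi}), we have $Qh\equiv2s\,H\theta\equiv0$ and
$$[X,Q]h\equiv X(H\theta)\,s+X(s)\,H\theta=X(s\,H\theta)\equiv0.$$
Hence $0\equiv QXh\equiv a\,Q(s)-b\,Q(H\theta)$. Taking variational derivatives in $a$ and $b$ gives $Q^2\theta=Q^2u=0$.\qed

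\subsection{Base change}\label{basechange}

Let $D_y=\p_y+\sum v_{j+1}\p_{v_j}$. In a substitution (\ref{subst}) we require $\varphi'=D_y\varphi$ to be invertible. We identify $D$ with $(\varphi')^{-1}D_y$ and $u_j$ with $D^j\psi$. Then
\begin{equation}\label{Lambda}
du-u_1dx=\Lambda(dv-v_1dy),\quad\text{where}\quad
\Lambda=\sum_j\Big(\frac{\p\psi}{\p v_j}-u_1\frac{\p\varphi}{\p v_j}\Big)D_y^j .
\end{equation}
Write $A^\dagger=\varphi'\circ A^*\circ(\varphi')^{-1}$ for the adjoint with respect to $dy$. Variations transform by $u_\tau=\Lambda v_\tau$, and variational derivatives by $\delta F/\delta v=\Lambda^\dagger(\varphi'\,\delta F/\delta u)$. Thus the substitution carries the bracket of an operator $K$ in $(y,v)$ to the bracket of $H$ when
\begin{equation}\label{image}
H=\Lambda\circ K\circ\Lambda^\dagger\circ\varphi'.
\end{equation}
In this case we call $H$ the {\em image} of $K$. This is the usual transformation law \cite{Mo,O1}.

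A substitution is a {\em contact transformation} if $(x,u,u_1)$ is a locally invertible function of $(y,v,v_1)$. It is then invertible, and $\Lambda$ has order zero.

\section{Constant groups and descent}

We shrink the domain of $H$ so that $f_N$ is invertible. Lagrange's identity for the skew-adjoint operator $H$ reads
\begin{equation}\label{lagrange}
\xi\,H\eta+\eta\,H\xi=D\,B(\xi,\eta),\qquad B(\xi,\eta)=\sum_{i+j<N}b_{ij}\,D^i\xi\,D^j\eta,
\end{equation}
with $b_{ij}=b_{ji}\in R$. Since $b_{ij}=\pm f_N$ for $i+j=N-1$, the $N\times N$ matrix $(b_{ij})$ is invertible.

\subsection{The splitting extension}\label{splitting}

We want an extension of $\R$ in which $\theta$ becomes a differential form and $Q$ becomes $\delta$. The tool is the local triviality of transitive Lie algebroids \cite{Ma}. We include a proof in the form that we need.

\begin{lemma}\label{straight}
Let $U$ be a polydisc. Adjoin $N$ free anticommuting generators of degree one to the algebra of forms on $U$. Suppose that $d$ extends to this algebra as an odd derivation of degree one and square zero. Then the free generators can be replaced by others, $\mu_1,\dots,\mu_N$, such that each $d\mu_a$ is a constant linear combination of the $\mu_b\mu_c$.
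\end{lemma}

\proof Let $t_1,\dots,t_p$ be coordinates vanishing at the centre of $U$. Suppose that, for a column $\mu$ of free generators, $d\mu$ involves neither $t_l$ nor $dt_l$ for $l<k$. We remove $t_k$ and $dt_k$ as well.

Let $\iota$ be the contraction with $\iota(dt_k)=1$ that kills $\mu$ and the other $dt_l$. The derivation $L=d\iota+\iota d$ commutes with $d$, acts on functions as $\p/\p t_k$, and kills every $dt_l$. Moreover $L\mu=\iota\,d\mu=r\mu+\sum_{l>k}r_l\,dt_l$, with coefficients independent of $t_1,\dots,t_{k-1}$. Solve
$$\p g/\p t_k=-gr,\qquad \p g_l/\p t_k=-gr_l,$$
with $g=1$ and $g_l=0$ at $t_k=0$. The matrix $g$ is invertible, and $\mu'=g\mu+\sum_{l>k}g_l\,dt_l$ satisfies $\iota\mu'=L\mu'=0$. Hence $\iota\,d\mu'=L\,d\mu'=0$. Therefore $d\mu'$, written in terms of $\mu'$, involves neither $t_l$ nor $dt_l$ for $l\le k$.\qed

\begin{proposition}\label{split}
After shrinking, there is an extension $\cS$ of $\R$ of rank one, with a generator $\theta$ and an $N$-dimensional Lie algebra $\fg$ of vector fields, such that:
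\begin{description}
\item{\rm (i)} $\delta u=H\theta$ and $\delta(\theta\wedge H\theta)\in D\cC^3$.
\item{\rm (ii)} Every $X\in\fg$ kills $R$, commutes with $D$, and satisfies $L_X\theta=0$.
\item{\rm (iii)} The map $X\mapsto\xi_X=\theta(X)$ is an isomorphism from $\fg$ onto the kernel of $H$ in $S$, and $X(\xi_{X'})=\xi_{[X,X']}$.
\item{\rm (iv)} $\langle X,X'\rangle=B(\xi_X,\xi_{X'})$ is a nondegenerate invariant symmetric bilinear form on $\fg$ with values in $\C$.
\end{description}
\end{proposition}

\proof Adjoin to $\A$ an odd element $dx$ killed by $D$ and $Q$, and set $d=dx\cdot D+Q$. By Lemma \ref{Q}, $d^2=0$. We have $du_j=u_{j+1}dx+D^jH\theta$. As $f_N$ is invertible, the elements $dx$, $du_j$ $(j\ge0)$ and $\theta_0,\dots,\theta_{N-1}$ are free generators of $\A[dx]$ over $R$. So $\A[dx]$ is the algebra of forms in $x,u,u_1,\dots$ with $N$ generators adjoined.

Choose $r$ so that $d\theta_0,\dots,d\theta_{N-1}$, written in these generators, involve $u_j$ and $du_j$ only for $j\le r$. Apply Lemma \ref{straight} on a polydisc in the variables $x,u_0,\dots,u_r$. Since $d^2=0$, the resulting equations for $d\mu_a$ are the Maurer--Cartan equations of a Lie group $G$ of dimension $N$.

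Let $S$ be the ring of functions on the product of the domain of $\R$ with a coordinate neighbourhood in $G$. Identifying the $\mu_a$ with the left invariant forms on $G$ embeds $\A[dx]$ in the forms on this product, compatibly with $d$. Then $dx$, the $du_j$ and $\theta_0,\dots,\theta_{N-1}$ are a coframe. Extend the vector field $D$ to $S$ by requiring $\theta_i(D)=0$ for $i<N$. The functions $\mu_a(D)$ depend only on $x,u_0,\dots,u_{r+1}$. So $D$ has the form (\ref{chart}) with $t=x$ and $w=u_{r+1}$, the $z_i$ being $u_0,\dots,u_r$ and the coordinates on $G$.

The $\theta_j$, $j\geq 0$, are a basis of $\cC^1$. For $\Phi\in\A$ we have $L_D\Phi=\iota_D\,d\Phi=D\Phi$, and so $\delta\Phi=Q\Phi$. Thus $\theta$ is a generator and $\delta u=H\theta$. Also $\delta(\theta\wedge H\theta)=s\wedge H\theta$, so (i) follows from (\ref{jacobi}).

Let $\fg$ be the Lie algebra of right invariant vector fields on $G$. Its Lie derivatives kill $\A[dx]$, which gives (ii). It follows that $X(\xi_{X'})=\xi_{[X,X']}$, that $D^j\xi_X=\theta_j(X)$, and that $H\xi_X=\delta u(X)=0$. Since $\theta_0,\dots,\theta_{N-1}$ restrict to a coframe on $G$, the functions $\xi_X$ attached to a basis of $\fg$ have invertible Wronskian. With Lemma \ref{symbol}, this proves (iii).

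By (\ref{lagrange}), $D\langle X,X'\rangle=0$, so $\langle X,X'\rangle\in\C$. The form is nondegenerate because $(b_{ij})$ and the Wronskian matrix are invertible. Applying $X''\in\fg$ to the constant $B(\xi_X,\xi_{X'})$ gives $\langle[X'',X],X'\rangle+\langle X,[X'',X']\rangle=0$.\qed

\begin{remark}{\rm
At any point, structure constants for $\fg$ can be read off from $d\theta_0,\dots,d\theta_{N-1}$ by setting $dx$ and the $du_j$ equal to zero. The isomorphism class of $\fg$ is therefore independent of all choices, and locally constant on $\{f_N\ne0\}$. If the domain of $H$ is connected, so is this set. We then write $\fg(H)$ for $\fg$.}
\end{remark}

\subsection{Descent along an isotropic subalgebra}\label{descent}

The following lemma uses the familiar reduction of a quadratic Lie algebra by an isotropic ideal \cite{MR}.

\begin{lemma}\label{isotropic}
A complex Lie algebra $\fg$ of dimension $2n+1$ with a nondegenerate invariant symmetric form has an isotropic subalgebra $\fn$ of dimension $n$. If $\fb=\fn^\perp$, then $[\fb,\fn]\subseteq\fn$.
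\end{lemma}

\proof If $\fg$ has an isotropic ideal $\fa\ne0$, apply induction to $\fa^\perp/\fa$ and take the preimage. Otherwise $\fa\cap\fa^\perp=0$ for every ideal $\fa$, so $\fg$ is reductive. In a triangular decomposition $\fn_-\oplus\fh\oplus\fn_+$, take for $\fn$ the sum of $\fn_+$ and a maximal isotropic subspace of $\fh$.

Write $\fb=\fn\oplus\C Z$. For $X,X'\in\fn$ we have $\langle[Z,X],X'\rangle=\langle Z,[X,X']\rangle=0$ and $\langle[Z,X],Z\rangle=0$. So $[Z,X]\in\fb^\perp=\fn$.\qed

Fix such $\fn\subset\fb$ in the Lie algebra of Proposition \ref{split}.

\begin{lemma}\label{factor}
After shrinking, $H=A^*DA$ for an operator $A$ over $S$ of order $n$ with invertible leading coefficient. Its kernel is $\{\xi_X\mid X\in\fn\}$, and $A\xi_Z=1$ for some $Z\in\fb$. The coefficients of $A$ are killed by the normalizer of $\fn$ in $\fg$.
\end{lemma}

\proof Shrink so that the $\xi_X$, for $X$ in a basis of $\fn$, have invertible Wronskian. Let $A_0$ be the monic operator of order $n$ that kills them. Any operator killing them is divisible by $A_0$ on the right. In particular $H=EA_0$ for some $E$.

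Let $X\in\fb$. The operator $B(\xi_X,\cdot)$ kills $\xi_{X'}$ for $X'\in\fn$, so it equals $CA_0$ for some $C$. By (\ref{lagrange}), $\xi_XEA_0=DCA_0$, and hence $\xi_XE=DC$. Taking adjoints and applying them to $1$ gives
\begin{equation}\label{kills}
E^*\xi_X=0\qquad(X\in\fb).
\end{equation}
So $E^*=K^*A_0$ for some $K$, and $H=A_0^*KA_0$. Here $K$ is skew-adjoint of order one, with leading coefficient $(-1)^nf_N$. Thus $K=\rho D\rho$, where $\rho$ is a local square root of $(-1)^nf_N$. Put $A=\rho A_0$.

For $Z\in\fb\setminus\fn$, (\ref{kills}) says that $DA\xi_Z=0$. Hence $A\xi_Z$ is a nonzero constant, and we rescale $Z$ to make it $1$.

Finally let $X'$ normalize $\fn$, and let $X'(A)$ be obtained by applying $X'$ to the coefficients of $A$. It has order less than $n$ because $X'\rho=0$. For $X\in\fn$ we have $X'(A)\xi_X=-A\xi_{[X',X]}=0$. Therefore $X'(A)=0$.\qed

\begin{proposition}\label{down}
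After shrinking, the ring $\cT$ of $\fn$-invariants in $\cS$ is an extension of $\R$ of rank one. The form $\alpha=A\theta$ and the vector field $Z$ descend to $\cT$, and $\alpha$ is a generator there. Moreover $\delta u=A^*D\alpha$, and
\begin{equation}\label{hyp}
[Z,D]=0,\qquad\alpha(Z)=1,\qquad L_Z\alpha=0,\qquad d\alpha\wedge d\alpha=2\,dT
\end{equation}
for some form $T\in\cC^3$ over $\cT$.
\end{proposition}

\proof Locally, $\fn$ has $n+1$ independent first integrals on $G$. Together with $x$ and the $u_j$, they are coordinates for $\cT$. As $D$ commutes with $\fn$, it preserves $\cT$ and again has the form (\ref{chart}). The field $Z$ descends because it normalizes $\fn$.

By Lemma \ref{factor}, $\alpha$ is invariant under $\fb$, vanishes on $\fn$, and satisfies $\alpha(Z)=1$. So $\alpha$ descends. The forms $\theta_0,\dots,\theta_{n-1},\alpha_0,\alpha_1,\dots$ are a basis of $\cC^1$ over $S$. The $\alpha_j$ vanish on $\fn$, while $\theta_0,\dots,\theta_{n-1}$ are independent on $\fn$. Hence a form in $\cC^1$ that descends is a combination of the $\alpha_j$ alone. Its coefficients are unique, and so are $\fn$-invariant. Thus $\alpha$ is a generator over $\cT$. Clearly $\delta u=H\theta=A^*D\alpha$.

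It remains to find $T$. Over $S$, integration by parts gives $\theta\wedge H\theta\equiv\alpha\wedge\alpha_1$ and $\delta(\alpha\wedge\alpha_1)\equiv2\,\alpha_1\wedge\delta\alpha$. By Proposition \ref{split}(i),
$$\alpha_1\wedge\delta\alpha=DT\quad\text{for some }T\in\cC^3.$$
For $X\in\fn$, the operators $\iota_X$ and $L_X$ commute with $D$ and kill the left side. By Lemma \ref{symbol} they kill $T$, so $T$ descends. Since $d\alpha=dx\wedge\alpha_1+\delta\alpha$, the closed form $\Phi=d\alpha\wedge d\alpha-2\,dT$ satisfies $\iota_D\Phi=2\alpha_1\wedge\delta\alpha-2DT=0$. Thus $\Phi\in\cC^4$ and $D\Phi=0$, so $\Phi=0$.\qed

\subsection{Recognizing the free field}\label{recognition}

The last identity in (\ref{hyp}) does not mention the independent variable. This lets us change charts freely in the next proof.

\begin{proposition}\label{free}
Let $\cT$ be any differential ring of rank one with a generator $\alpha$, a vector field $Z$ and a form $T\in\cC^3$ satisfying {\rm(\ref{hyp})}. After shrinking, there are functions $y,q,v$ with
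$$\alpha=dq-v\,dy.$$
For any such functions, after shrinking again, $D(y)$ is invertible, and with $D_y=D/D(y)$ and $v_j=D_y^jv$, the functions $y,q,v,v_1,\dots$ form a chart of index $0$. In this chart $Z=\p_q$.
\end{proposition}

\proof Among all charts on all nonempty open subsets, choose one whose index $m$ is least. In Steps 1--5 we rescale $D$ so that it equals (\ref{chart}), and we form $\alpha_j$ and $\delta$ from this $D$ and $t$. Write
$$d\alpha=dt\wedge\alpha_1+\sigma,\qquad\sigma=\delta\alpha=\sum_{i<j}\sigma_{ij}\,\alpha_i\wedge\alpha_j,\qquad\sigma_{ji}=-\sigma_{ij}.$$
By (\ref{hyp}), $\alpha_j(Z)=0$ for $j\ge1$, and this is unaffected by the rescaling. Also $\iota_Zd\alpha=0$, so $\iota_Z\sigma=-Z(t)\alpha_1$. Contracting the last identity of (\ref{hyp}) with $D$ as well, we obtain
\begin{equation}\label{two}
\sigma_{0j}=0\quad(j\ge2),\qquad\alpha_1\wedge\sigma=DT.
\end{equation}

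Define vector fields $Y_j$, $j\in\Z$, by $Y_{-k}=\p_{w_k}$ for $k\ge0$, and $Y_{j+1}=[Y_j,D]$. The two rules are consistent. For $j\ge1$, $Y_j$ is a combination of the $\p_{z_i}$.

\medskip

{\em Step 1: $\alpha_i(Y_j)=0$ for $i+j<m$, and $\alpha_i(Y_j)=\kappa$ for $i+j=m$, where $\kappa=\alpha(Y_m)\ne0$.}

\smallskip

We have $\alpha_{i+1}(Y_j)=D(\alpha_i(Y_j))+\alpha_i(Y_{j+1})$. The function $\alpha(Y_j)$ vanishes for $j\ll0$. It cannot vanish for all $j$, since then all $\alpha_i$ would kill $Y_0$, whereas $\delta w(Y_0)=1$. Let $p$ be least with $\alpha(Y_p)\ne0$. The recursion proves the assertion with $p$ in place of $m$.

It follows that a form $\sum_{i\le k}c_i\alpha_i$ with $c_k\ne0$ kills $Y_j$ for $j<p-k$, but does not kill $Y_{p-k}$. Applied to $\delta w$, this gives $p\ge0$. It also shows that the forms in $\cC^1$ killing all $Y_j$, $j\le0$, have the basis $\alpha_0,\dots,\alpha_{p-1}$. They have the basis $\delta z_1,\dots,\delta z_m$ too, so $p=m$.

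Shrink so that $\kappa$ is invertible. Then $Y_1,\dots,Y_m$ is a basis of the span of the $\p_{z_i}$. Put
$$W=[Y_0,Y_1]=\sum_i\frac{\p^2g_i}{\p w^2}\,\p_{z_i}=\sum_{j=1}^{\ell}c_jY_j,$$
where $\ell\le m$ and, after shrinking, $c_\ell$ is invertible. If $W=0$, we take $\ell=0$.

\medskip

{\em Step 2: If $m\ge1$, then $\ell\ge3$.}

\smallskip

This is Cartan's reduction \cite{Ca}. If $m=1$, then $\p g_1/\p w$ is invertible, so $t,z_1,Dz_1,\dots$ is locally a chart of index $0$. This contradicts the choice of $m$.

Suppose that $m\ge2$ and $\ell\le2$. On the space $M$ of the variables $t,z,w$, put $F=\p_t+\sum g_i\p_{z_i}$. Consider the distributions $\Delta={\rm Span}(F,\p_w)$ and $\Delta_2={\rm Span}(F,\p_w,Y_1)$, and note that $Y_1=[\p_w,F]$. Since $Y_2=[Y_1,F]-w_1W$, the fields $Y_1$, $[Y_1,F]$ and $W$ on $M$ are linearly dependent. So, after shrinking, there is a nowhere zero $V\in\Delta$ with $[V,Y_1]\in\Delta_2$. Then $[V,\Delta_2]\subseteq\Delta_2$.

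Thus $\Delta_2$ projects to a plane field $\Delta'$ on the local quotient $M'$ of $M$ by $V$. At each point of $M$, $\Delta$ projects to a line in $\Delta'$. Straighten a section of $\Delta'$ that is transverse to this line at one point. We get coordinates $t',z'_1,\dots,z'_{m-1},w'$ on $M'$ with
$$\Delta'={\rm Span}(F',\p_{w'}),\qquad F'=\p_{t'}+\sum g_i'\,\p_{z_i'},$$
and the line is spanned by $F'+e\,\p_{w'}$ for a function $e$ on $M$. As $\Delta$ is nowhere integrable, $V(e)\ne0$. So $t',z',w',e$ are local coordinates on $M$, and $\Delta={\rm Span}(F'+e\,\p_{w'},\p_e)$.

Now $D$ acts on functions on $M$ as $F+w_1\p_w\in\Delta$, and $dt',de$ are independent on $\Delta$. Hence $D(t')\ne0$. The field $D'=D/D(t')$ satisfies $D'z_i'=g_i'$ and $D'w'=e$, and $D'e$ is a nonconstant fractional linear function of $w_1$. For $k\ge2$, $(D')^ke$ is affine in $w_k$ with invertible slope. Therefore $t',z',w',e,D'e,\dots$ is locally a chart of index $m-1$, again a contradiction.

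\medskip

{\em Step 3: If $\ell\ge3$, then $\ell=m$.}

\smallskip

Put $Y_{a,b}=[Y_a,Y_b]$ and $W'=[W,D]$. The Jacobi identity for vector fields gives
$$[Y_{a,b},D]=Y_{a+1,b}+Y_{a,b+1}.$$
We have $Y_{a,b}=0$ for $a,b\le0$. Induction on $b\geq0$ gives $Y_{a,b}=0$ for $a\le-b$. Starting from $Y_{0,1}=W$ and $Y_{1,1}=0$, the same recursion then yields
\begin{equation}\label{brackets}
\begin{gathered}
Y_{a,b}=0\quad(a+b\le0),\\
Y_{-k,k+1}=(-1)^kW,\qquad Y_{-k,k+2}=(-1)^k(k+1)W'\qquad(k\in\Z).
\end{gathered}
\end{equation}
Take $k=\ell-2\ge1$. The coefficients of $W$ in the basis $\p_{z_i}$ do not depend on $w_k$, so
$$0=[Y_{-k},W]=\sum_{j=1}^\ell Y_{-k}(c_j)\,Y_j+(-1)^k\big(c_{\ell-1}W+(\ell-1)c_\ell W'\big).$$
Thus $W'$ lies in the span of $Y_1,\dots,Y_\ell$. But $W'=\sum_j\big(c_jY_{j+1}-D(c_j)Y_j\big)$, so $Y_{\ell+1}$ lies in this span too. Since $Y_1,\dots,Y_m$ are independent, $\ell=m$.

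\medskip

{\em Step 4: $m=0$.}

\smallskip

Otherwise $m=\ell\ge3$ by Steps 2 and 3, and $\alpha(W)=c_m\kappa\ne0$. For $i,j\ge1$, both $dt$ and $\alpha$ vanish on $Y_{m-i}$ and $Y_{m-j}$, so
$$\sigma(Y_{m-i},Y_{m-j})=-\alpha(Y_{m-i,m-j}).$$
By Step 1, the left side is $\kappa^2\sigma_{ij}$ plus a combination of the $\sigma_{i'j'}$ with $i'\ge i$, $j'\ge j$ and $i'+j'>i+j$. Use (\ref{brackets}) and descending induction on $i+j$. For $i,j\geq1$ we get
$$\sigma_{ij}=0\quad(i+j\ge2m),\qquad\sigma_{ij}=(-1)^ic\quad(i+j=2m-1),$$
where $c=(-1)^{m+1}\alpha(W)/\kappa^2\ne0$. Put $r=2m-1\ge5$. By the first part of (\ref{two}), the symbol of $\sigma$ is $c\,P(\lambda,\mu)$, where
$$P(\lambda,\mu)=\sum_{i=1}^{r-1}(-1)^i\lambda^i\mu^{r-i}=\frac{\lambda^r\mu-\lambda\mu^r}{\lambda+\mu}.$$
So $\alpha_1\wedge\sigma$ has degree at most $r+1$, and its part of that degree is $c$ times
\begin{equation}\label{cyclic}
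\lambda P(\mu,\nu)+\mu P(\nu,\lambda)+\nu P(\lambda,\mu).
\end{equation}
By the second part of (\ref{two}) and Lemma \ref{symbol}, this polynomial vanishes on the plane $\lambda+\mu+\nu=0$. On that plane, however, (\ref{cyclic}) equals
$$-\lambda^r(\mu-\nu)-\mu^r(\nu-\lambda)-\nu^r(\lambda-\mu).$$
Its value at $(1,2,-3)$ is $-(3^r-2^{r+2}+5)$, which is negative for $r\ge5$. This is a contradiction.

\medskip

{\em Step 5: $\alpha$ is a contact form in the three variables $t,w,w_1$.}

\smallskip

As $m=0$, Step 1 gives $\alpha=\kappa\,\delta w$. So $\sigma=\kappa^{-1}\delta\kappa\wedge\alpha_0$. By (\ref{two}), $\delta\kappa$ lies in the span of $\alpha_0$ and $\alpha_1$, which is the span of $\delta w$ and $\delta w_1$. Hence $\kappa$ depends only on $t,w,w_1$, and $\alpha=\kappa(dw-w_1dt)$ is as claimed.

\medskip

The classical Darboux theorem for contact forms now gives $\alpha=dq-v\,dy$. For any such $y,q,v$, the identity $\alpha\wedge d\alpha=dq\wedge dy\wedge dv$ shows that they are local coordinates on the space of $t,w,w_1$. On this space $D$ acts as $\p_t+w_1\p_w+w_2\p_{w_1}\in\ker\alpha$, and $dy,dv$ are independent on $\ker\alpha$. As in Step 2, it follows that $D(y)\ne0$, that $D_yq=v$, and that $y,q,v,v_1,\dots$ is locally a chart.

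Finally, $\iota_Z(dy\wedge dv)=0$ and $\alpha(Z)=1$ give $Zy=Zv=0$ and $Zq=1$. Since $Z$ commutes with the original $D$ and kills $y$, it commutes with $D_y$. Thus $Zv_j=0$ for all $j$, and $Z=\p_q$.\qed

\section{Applications and examples}

We now prove the two theorems of the Introduction. In both, the construction may be started in any nonempty open subset of the domain of $H$. So it suffices to obtain the conclusion after shrinking.

\subsection{The Darboux theorem}

\noindent{\bf Proof of Theorem \ref{A}\ \ } Apply Proposition \ref{free} to the extension $\cT$ of Proposition \ref{down}. The field $Z=\p_q$ kills $x$ and $u$. Hence $x=\varphi$ and $u=\psi$ are functions of $y,v,v_1,\dots$, and $\varphi'=1/D(y)$ is invertible. This is our substitution.

We have $D_y\alpha=\iota_{D_y}(dy\wedge dv)=dv-v_1dy$. Comparing (\ref{Lambda}) with $\delta u=A^*D\alpha$ gives $\Lambda D_y\alpha=A^*(\varphi')^{-1}D_y\alpha$. As $\alpha$ is a generator,
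\begin{equation}\label{LA}
\Lambda=A^*\circ(\varphi')^{-1},\qquad\Lambda^\dagger=A\circ(\varphi')^{-1}.
\end{equation}
Therefore
$$\Lambda\circ D_y\circ\Lambda^\dagger\circ\varphi'=A^*DA=H,$$
which is (\ref{image}) for $K=D_y$.

It remains to bound the order. By (\ref{LA}), $\delta u_j=D^j\Lambda(dv-v_1dy)$ vanishes on $\p_{v_i}$ for $i>n+j$, but not for $i=n+j$. Suppose that $\varphi$ has order $k\ge n+2$, and put $j=k-n-2$. Then $\delta u_j$ vanishes on the commuting fields $\p_{v_k}$ and $\p_{v_{k-1}}$. So $d(\delta u_j)=dx\wedge\delta u_{j+1}$ vanishes on this pair. But its value is
$$\frac{\p\varphi}{\p v_k}\;\delta u_{j+1}(\p_{v_{k-1}})\ne0.$$
Thus $\varphi$ has order at most $n+1$. So does $\psi$, because $\p\psi/\p v_i=u_1\,\p\varphi/\p v_i$ for $i>n$.\qed

By the transformation rules of \S\ref{basechange}, we obtain an analogue of the modified KdV equation for every scalar Hamiltonian equation.

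\begin{corollary}
Near a generic point, every equation $u_\tau=H\,\delta F/\delta u$, with $H$ Hamiltonian and $F=\int f\,dx$, is the image under a differential substitution of the equation $v_\tau=D_y\,\delta F/\delta v$, where $F=\int f\varphi'\,dy$. The substitution does not depend on $F$.\qed
\end{corollary}

\subsection{Contact transformations}

\noindent{\bf Proof of Theorem \ref{B}\ \ } (c)$\Rightarrow$(b). We have $H=\kappa K\kappa\varphi'$, where $\Lambda=\kappa$ is a function and the coefficients of $K$ depend only on $y$. The ordinary differential equation $Kk=0$ has $N$ independent local solutions $k(y)$. The functions $k/(\kappa\varphi')$ are killed by $H$. They are differential functions of $u$ because the transformation is invertible.

(b)$\Rightarrow$(a). Construct $\cS$ over the given open set. By Proposition \ref{split}(iii), every $\xi_{X'}$ lies in $R$. So $\xi_{[X,X']}=X(\xi_{X'})=0$, and $\fg$ is abelian.

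(a)$\Rightarrow$(c). All of $\fg$ now normalizes $\fn$. So every $X\in\fg$ descends to $\cT$ and, by Lemma \ref{factor}, preserves $\alpha$. The functions $k_X=\alpha(X)=A\xi_X$ form a space of dimension $n+1$ containing $1$. From
$$dk_X=-\iota_X(dy\wedge dv),\qquad X(k_{X'})=\alpha([X,X'])=0,$$
we see that they depend only on $y$ and $v$, and that $dk_X\wedge dk_{X'}=0$.

We may assume that they depend only on $y$. Indeed, if some $k=k_X$ is not constant, choose locally $\tilde v$ with $dk\wedge d\tilde v=dy\wedge dv$. Then $\alpha+\tilde v\,dk$ is closed, so $\alpha=d\tilde q-\tilde v\,dk$. We can use $k,\tilde q,\tilde v$ in place of $y,q,v$ in Proposition \ref{free} and in the proof of Theorem \ref{A}.

By (\ref{LA}), $\Lambda(D_yk_X)=A^*DA\xi_X=0$. So the operator $\Lambda$, of order $n$, kills an $n$-dimensional space of functions of $y$. Hence $\Lambda=\kappa\Lambda_0$, where $\kappa$ is invertible and $\Lambda_0$ is monic with coefficients depending only on $y$. Put $\tilde u=\Lambda_0v$ and $\tilde u_1=D_y\tilde u$. Then (\ref{Lambda}) becomes
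$$du-u_1dx=\kappa\,(d\tilde u-\tilde u_1dy).$$
Wedging each side with its differential gives $dx\wedge du\wedge du_1=\kappa^2\,dy\wedge d\tilde u\wedge d\tilde u_1$. Thus $(y,\tilde u,\tilde u_1)\mapsto(x,u,u_1)$ is a contact transformation whose operator (\ref{Lambda}) is $\kappa$. Finally,
$$H=\kappa\circ\big(\Lambda_0D_y\Lambda_0^\dagger\big)\circ\kappa\varphi',$$
so $H$ is the image of $\Lambda_0D_y\Lambda_0^\dagger$, whose coefficients depend only on $y$.\qed

\subsection{Examples}

The following known operators show that noninvertible substitutions are needed in every order $N\ge3$, even if one only asks for field-independent coefficients.

\begin{example}{\rm
Let $H=D^3+2uD+u_1$. Then $s=\theta_0\theta_1$. At $u=0$, and modulo $dx$ and the $du_j$,
$$d\theta_0=\theta_0\theta_1,\qquad d\theta_1=\theta_0\theta_2,\qquad d\theta_2=\theta_1\theta_2.$$
So $\fg(H)=\mathfrak{sl}_2(\C)$, and $\fb$ is a Borel subalgebra. The substitution is Miura's: $x=y$ and $u=\frac12v^2-iv_1$, with $A=iD+v$.}
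\end{example}

\begin{example}{\rm
For $N=2n+1\ge5$, consider the operator
$$H=D^2\circ(u^{-1}D)^{N-3}\circ D$$
of \cite{DKW}. It is the image of $D_y$ under $x=i^nv_{n-1}$, $u=(i^nv_n)^{-1}$. Indeed, here $\varphi'=u^{-1}$, $D_y=u^{-1}D$ and $\Lambda=-i^nD\circ uD_y^{n-1}$, and (\ref{image}) follows.

Suppose that $H$ satisfied condition (b) of Theorem \ref{B}. Then its right factor $D\circ u^{-1}D^2$ would have three independent solutions among differential functions, and some solution would satisfy $D^2\xi=u$. But $u$ is not a total derivative. Hence $\fg(H)$ is not abelian, and no contact transformation removes the dependence of $H$ on $u$.}
\end{example}

\end{document}
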